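\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\t}{\theta}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sh}{\Sigma_{\rm hom}}
\newcommand{\Sb}{\Sigma_{\rm Bloch}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
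\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{High-contrast homogenisation of the Maxwell system:\\ the limit spectrum and the filling of negative-permeability gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maxwell operator of a non-magnetic medium in which isolated inclusions, with permittivity of order $\ep^{-2}$, are repeated with period $\ep$. Two-scale homogenisation assigns to this medium a frequency-dependent permeability and predicts a spectral gap wherever that permeability is negative definite. Cherednichenko and Cooper (Mathematika 64, 583--605 (2018)) proved that the limit of the spectra contains the homogenised spectrum, and left open the problem of `spectral completeness': whether the limit can be larger. We show that it is larger already for balls. For a cubic lattice of disjoint balls of any radius, the first homogenised gap is entirely filled with spectrum. For a small radius $r$, all but a fraction $O(r^2)$ of the total length of the homogenised gaps is filled. The cause is a topological obstruction on the Brillouin torus, which also rules out band gaps for every Bravais lattice of point dipoles. For Lipschitz inclusions of arbitrary shape, we identify the true limit spectrum, with a rate of convergence, and approximate the resolvent to order $\ep$ in the operator norm, uniformly in the quasi-momentum. The resolvent estimate is modelled on one obtained for anisotropic fibres by Cooper and Kamotski (arXiv:2611.18354).
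\end{abstract}

\section{Introduction}

This article is about the spectrum, for small $\ep$, of the self-adjoint operator $L_\ep$ generated in the solenoidal subspace of $L^2(\RR^3)^3$ by the form
\begin{equation}\label{p.max}
\int_{\RR^3}\kappa_\ep^{-1}\big(\tfrac{\cdot}{\ep}\big)\curl u\cdot\overline{\curl u},\qquad u\in H^1(\RR^3)^3,\quad \dv u=0 .
\end{equation}
The unknown $u$ is the magnetic field in a non-magnetic dielectric. Let $\Gamma\subset\RR^3$ be a lattice whose cell $\square=\RR^3/\Gamma$ has unit volume. Let $B$ be a bounded Lipschitz open set, of any topology, such that the sets $\overline B+l$, $l\in\Gamma$, are pairwise disjoint. The permittivity is
\[
\kappa_\ep=\ep^{-2}\kappa\ \text{ in } B+\Gamma,\qquad \kappa_\ep=\kappa\ \text{ elsewhere},\qquad 0<\ep<1,
\]
where $\kappa$ is a measurable, $\Gamma$-periodic, real symmetric matrix function with $\nu\le\kappa\le\nu^{-1}$ for some $\nu>0$. At this scaling the wavelength inside an inclusion is comparable to its size. It is the standard model of `artificial magnetism'.

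The two-scale limit was found by Bouchitt\'e, Bourel and Felbacq \cite{BBF09,BBF17} and by Cherednichenko and Cooper \cite{CC15}. It involves a constant matrix $A^h>0$, a sequence of resonances $\alpha_k$, and a matrix-valued permeability $\mu(\lambda)$ whose poles are among the $\alpha_k$. The macroscopic equation is $\curl A^h\curl u=\lambda\mu(\lambda)u$, and the spectrum of the two-scale problem is (cf.\ \cite[Section 3]{CC18})
\begin{equation}\label{Shom}
\Sh=\{\alpha_k:k\in\NN\}\cup\{\lambda\ge0:\ \mu(\lambda)\text{ is not negative definite}\}.
\end{equation}
In the analogous scalar problem the spectra converge to the two-scale spectrum \cite{HL,Zh}, and operator-norm estimates are available \cite{CC16,CKS}. For \eqref{p.max}, it was shown in \cite{CC18}, on a macroscopic torus, that the points of the homogenised spectrum are limits of eigenvalues. The introduction to that paper states as open the converse question of spectral completeness: can the spectrum of the whole-space problem accumulate at a point outside $\Sh$?

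Two lines of earlier work bear on this question. Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA} expanded the Bloch eigenvalues in powers of the inverse contrast at a fixed quasi-momentum. The numbers $\alpha_k(\t)$ below are the leading terms of such expansions. The set $\Sh$, on the other hand, comes from quasi-momenta of order $\ep$. Secondly, limit spectra larger than the two-scale spectrum are known for scalar media whose stiff component is disconnected \cite{CCG,Co}. For a lattice of balls the stiff component in \eqref{p.max}, namely the matrix, is connected.

Our purpose is to answer the question, and to find what should replace $\Sh$. Let $\Gamma^*$ be the dual lattice, $\square^*$ its closed Voronoi cell centred at the origin, and $\Theta=\square^*\setminus\{0\}$. Write $\nabla_\t=\nabla+\i\t$, and similarly $\curl_\t$ and $\dv_\t$. After rescaling and the Gelfand transform, $L_\ep$ becomes the direct integral over $\Theta$ of operators $L_{\ep,\t}$ in
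\[
\cH_\t=\{u\in L^2(\square)^3:\dv_\t u=0\}.
\]
They are generated by the forms $\ep^{-2}a_\t+b_\t$ on $X_\t=\cH_\t\cap H^1(\square)^3$, where
\[
a_\t[u]=\int_{\square\setminus B}\kappa^{-1}\curl_\t u\cdot\overline{\curl_\t u},\qquad
b_\t[u]=\int_{B}\kappa^{-1}\curl_\t u\cdot\overline{\curl_\t u}.
\]

Our resolvent estimate is modelled on that of Cooper and Kamotski \cite{CK}, who build on \cite{CKS}. In both proofs, one separates a degenerate subspace from a complement on which $a_\t$ is coercive uniformly in $\t$, if only in a weak norm. One then decouples the two exactly, at fixed $\ep$, and compares the result with a limit form in a norm weighted by $\t/\ep$. The Maxwell system brings two new features. The kernel $V_\t$ of $a_\t$ converges, as $\t\to0$, only along rays, and its limit depends on the ray. Also, the fields in $V_\t$ do not vanish outside $B$, so the inclusions remain coupled when $\ep=0$; in physics the resulting waves are called magneto-inductive \cite{SKRS}. We shall see that the first feature forces the bands created by the second to cross the homogenised gaps.

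We now describe the results. Let $\cL_{\t,\xi}$, for $\xi=\t/\ep$, be the operator generated by the form
\begin{equation}\label{limform}
A_{\t,\xi}[c+v]=A^h(\xi\times c)\cdot\overline{(\xi\times c)}+b_\t[v],\qquad c\in\CC^3,\ c\cdot\t=0,\quad v\in V_\t,
\end{equation}
in the $L^2$-closure of its domain, and let $\cP_\t$ be the orthogonal projection onto that closure. Theorem \ref{t.res} gives
\[
\big\|(L_{\ep,\t}+I)^{-1}-(\cL_{\t,\t/\ep}+I)^{-1}\cP_\t\big\|\le C\ep,\qquad\t\in\Theta .
\]
Let $\alpha_k(\t)$ be the eigenvalues of the form $b_\t$ on $V_\t$. Theorem \ref{t.spec} shows that $\Sp L_\ep$ converges, on bounded sets and with error $O(\ep^{2/3})$, to
\[
\Sigma:=\Sh\cup\Sb,\qquad \Sb:=\overline{\{\alpha_k(\t):k\in\NN,\ \t\in\Theta\}}.
\]
Three resonances are enough to make $\mu(\lambda)$ negative definite. Theorem \ref{t.top} says that, in a centrally symmetric medium, three are never enough to open a gap in $\Sigma$. This leads to our main result, Theorem \ref{t.balls}: \emph{spectral completeness fails}. For balls of any admissible radius on a simple, body-centred or face-centred cubic lattice, $\Sh$ has a first gap, and every compact subset of that gap lies in $\Sp L_\ep$ for small $\ep$. For small balls, $\Sigma\setminus\Sh$ has infinite measure.

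The polarisation singularity at $\t=0$ is known to constrain photonic bands in particular space groups \cite{WL,CPJS}. Our obstruction uses no symmetry beyond inversion, and so applies to every lattice. Antezza and Castin \cite{AC} remarked that no Bravais lattice of point dipoles is known to have a complete band gap. Theorem \ref{t.dip} shows that there is none.

We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le CY$ with $C$ independent of $\ep$, $\t$ and the functions involved. The inner product and norm of $L^2(\square)^3$ are $(\cdot,\cdot)$ and $\|\cdot\|$, the mean over $\square$ is $Pu=\langle u\rangle$, and $n=\t/|\t|$. Eigenvalues are repeated according to multiplicity.

\section{A priori estimates}

For $\t\in\square^*$ and $q\in\Gamma^*\setminus\{0\}$ one has $|\t+q|\ge\max(|\t|,|q|/2)$. Let $\Pi_\t$ be the orthogonal projection onto $\cH_\t$, and define $C_\t$ on Fourier coefficients by
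\[
(C_\t u)_q=\i(\t+q)\times u_q/|\t+q|^2,\qquad q\in\Gamma^* .
\]
This operator is self-adjoint, and $C_\t\curl_\t=\curl_\t C_\t=\Pi_\t$.

The operators $\Pi_\t$, $C_\t$ and $L_{\ep,\t}$ make sense for all $\t\in\RR^3\setminus\Gamma^*$, and replacing $\t$ by $\t+q$ conjugates them by $e^{-\i q\cdot y}$. The operator $L_{\ep,\t}^{-1}\Pi_\t$ is norm-continuous in $\t$. Indeed, it is the product of $\Pi_\t$ and the solution operator of the coercive form $\ep^{-2}a_\t[u]+b_\t[u]+\|\dv_\t u\|^2$ on the fixed space $H^1(\square)^3$. Hence the eigenvalues $\lambda_\ep^{(k)}(\t)$ of $L_{\ep,\t}$ are continuous, and
\begin{equation}\label{bands}
\Sp L_\ep=\bigcup_k\Big[\inf_\Theta\lambda^{(k)}_\ep,\ \sup_\Theta\lambda^{(k)}_\ep\Big].
\end{equation}
Since $\ep^{-2}a_\t[u]+b_\t[u]\ge\nu\|\curl_\t u\|^2$, these intervals tend to infinity with $k$, uniformly in $\ep$.

\subsection{The degenerate subspace}
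We parametrise $V_\t$ by a space of currents which does not depend on $\t$:
\[
\cJ=\{J\in L^2(\RR^3)^3:\ J=0\text{ outside }B,\ \dv J=0\text{ in }\RR^3\},\qquad \rho(J,\tilde J)=\int_B\kappa^{-1}J\cdot\overline{\tilde J}.
\]
The form $\rho$ is the inner product of $\cJ$. Let $J_\t\in\cH_\t$ be the periodisation of $e^{-\i\t\cdot y}J$, and put
\[
H_\t J=C_\t J_\t,\qquad G_\t=H_\t^*H_\t,\qquad m(J)=\tfrac12\int_B y\times J .
\]
Then $H_\t:\cJ\to V_\t$ is a bijection and $b_\t[H_\t J]=\rho[J]$. Thus the eigenvalues of $G_\t$ are the numbers $1/\alpha_k(\t)$. The operator $G_\t$ is $\Gamma^*$-periodic and norm-continuous on $\RR^3\setminus\Gamma^*$.

The multiplier $(I-P)C_\t$ extends to $\t=0$. It is Lipschitz in $\t\in\square^*$ and maps $L^2$ into $H^1$. Therefore $H'_\t:=(I-P)H_\t$ is a Lipschitz family of compact operators on the whole of $\square^*$. Each $H'_\t$ is injective, because $J_\t$ cannot be a non-zero constant. We define
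\begin{equation}\label{G0}
G_\infty=(H_0')^*H_0',\qquad G_0=G_\infty+m^*m,\qquad G^n=G_0-m^*(n\otimes n)m .
\end{equation}
The eigenvalues of $G_0$ and $G_\infty$, in decreasing order, are denoted by $1/\alpha_k$ and $1/\beta_k$. The quadratic forms of $G_\t,G_0,G_\infty$ are denoted by $g_\t,g_0,g_\infty$.

\begin{proposition}\label{p.G}
For $\t\in\Theta$ and $J\in\cJ$ one has $|\langle J_\t\rangle|\lesssim|\t|\rho[J]^{1/2}$, and
\[
\|G_\t-G^n\|+\|(H'_\t)^*H'_\t-G_\infty\|\lesssim|\t| .
\]
\end{proposition}
\begin{proof}
Testing $\dv J=0$ with $y_i$ and with $y_iy_j$ shows that $\int J=0$ and that the matrix $\int y_iJ_j$ is antisymmetric. Hence
\[
\langle J_\t\rangle=\int_Be^{-\i\t\cdot y}J=\i\t\times m(J)+O\big(|\t|^2\rho[J]^{1/2}\big),
\]
and so $PH_\t=(I-n\otimes n)m+O(|\t|)$. Now use $G_\t=(H'_\t)^*H'_\t+(PH_\t)^*PH_\t$ and the Lipschitz continuity of $H'_\t$.
\end{proof}

\subsection{The complement}
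Let
\[
W_\t=\{w\in X_\t:\ b_\t(w,v)=0\ \ \forall v\in V_\t\}.
\]
For every $\ep$, this is the orthogonal complement of $V_\t$ with respect to $\ep^{-2}a_\t+b_\t$. Fix a bounded open neighbourhood $U$ of $\overline B$ with disjoint translates, and an extension operator $\mathsf E:H^1(B)\to H^1_0(U)$.

\begin{proposition}\label{p.coer}
\[
|\t|^2\|w\|^2\le\|\curl_\t w\|^2\lesssim a_\t[w],\qquad\forall w\in W_\t,\ \forall\t\in\Theta .
\]
\end{proposition}
\begin{proof}
The first inequality follows from $|\t+q|\ge|\t|$. The field $d=e^{\i\t\cdot y}\curl_\t w$ is solenoidal in $\RR^3$. The orthogonal complement of $\nabla H^1(B)$ in $L^2(B)^3$ is $\cJ$. We may therefore write $d=J+\nabla p$ in $B$, where $J\in\cJ$ and $p$ has zero mean on each component of $B$. Since $w\in W_\t$, we have $\int_B\kappa^{-1}d\cdot\overline J=0$, and so $\|d\|_{L^2(B)}\lesssim\|\nabla p\|_{L^2(B)}$. By the Poincar\'e inequality,
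\[
\|\nabla p\|^2_{L^2(B)}=\int_Bd\cdot\overline{\nabla p}=-\int_{U\setminus B}d\cdot\overline{\nabla\mathsf Ep}\lesssim a_\t[w]^{1/2}\|\nabla p\|_{L^2(B)} .\qedhere
\]
\end{proof}

\section{Decoupling and asymptotics of the coercive subspace $W_\t$}

The decomposition $X_\t=V_\t\dot+W_\t$ diagonalises the equation $L_{\ep,\t}u=f$. Thus, on $\cH_\t$,
\begin{equation}\label{split}
L_{\ep,\t}^{-1}=T_\t+S_{\ep,\t},\qquad T_\t=H_\t H_\t^*,
\end{equation}
where $S_{\ep,\t}$ is the solution operator of the form $\ep^{-2}a_\t+b_\t$ on $W_\t$. Let $S_\t$ be the solution operator of $a_\t$ on $W_\t$, so that
\[
(S_\t f,f)^{1/2}=\sup_{w\in W_\t\setminus\{0\}}|(f,w)|/a_\t[w]^{1/2}.
\]
Proposition \ref{p.coer} gives $b_\t\lesssim a_\t$ on $W_\t$, and consequently
\begin{equation}\label{Sbounds}
(1+C\ep^2)^{-1}\ep^2S_\t\le S_{\ep,\t}\le\ep^2S_\t,\qquad\|S_{\ep,\t}\|\lesssim\ep^2|\t|^{-2}.
\end{equation}

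To describe $S_\t$ we use the corrector for perfectly conducting inclusions. For $\eta\in\CC^3$, let $e_\eta=\eta+\nabla\phi_\eta$ minimise $(\kappa e,e)$ among the fields $e\in\eta+\nabla H^1(\square)$ that vanish in $B$. Such fields exist, as one sees by cutting off $-\eta\cdot y$ inside $U$. We normalise by $\langle\phi_\eta\rangle=0$, so that $\|\phi_\eta\|_{H^1}\lesssim|\eta|$. Set
\[
\kappa^h\eta\cdot\overline{\tilde\eta}=(\kappa e_\eta,e_{\tilde\eta}),\qquad A^h=(\kappa^h)^{-1}.
\]
The matrix $\kappa^h$ is real and symmetric, and $\kappa^h\ge\nu$ because $\langle e_\eta\rangle=\eta$. The matrix $A^h$ is that of \cite[Section 2]{CC18}.

\begin{lemma}\label{l.flux}
There is a periodic solenoidal field $\Phi_\eta$ with $\Phi_\eta=\kappa e_\eta$ in $\square\setminus B$, $\|\Phi_\eta\|\lesssim|\eta|$ and $\langle\Phi_\eta\rangle=\kappa^h\eta$.
\end{lemma}
\begin{proof}
Given $\phi\in H^1(\square)$, obtain $p$ from $\phi|_B$ by subtracting its mean on each component. Then $\nabla(\phi-\mathsf Ep)=0$ in $B$, and minimality gives
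\[
(\kappa e_\eta,\nabla\phi)=(\kappa e_\eta,\nabla\mathsf Ep)=O\big(|\eta|\,\|\nabla\phi\|_{L^2(B)}\big).
\]
By the Riesz theorem the left-hand side equals $-\int_B\Phi_\eta\cdot\overline{\nabla\phi}$ for some $\Phi_\eta\in L^2(B)^3$ of norm $O(|\eta|)$. Extend it by $\kappa e_\eta$. The result is solenoidal, and $(\Phi_\eta,\tilde\eta)=(\Phi_\eta,e_{\tilde\eta})=\kappa^h\eta\cdot\overline{\tilde\eta}$.
\end{proof}

For $\xi\ne0$ parallel to $\t$, let $R_\xi$ be the solution operator of the form $A^h(\xi\times c)\cdot\overline{(\xi\times c)}$ on the constants $c\perp\t$. On $\cH_\t$ one has
\begin{equation}\label{Rbounds}
R_{\t/\ep}=\ep^2R_\t,\qquad C^{-1}|\xi|^{-2}P\le R_\xi\le C|\xi|^{-2}P .
\end{equation}

\begin{proposition}\label{p.S}
\[
\big|(S_\t f,f)^{1/2}-(R_\t f,f)^{1/2}\big|\lesssim\|f\|,\qquad\forall f\in\cH_\t,\ \forall\t\in\Theta .
\]
\end{proposition}
\begin{proof}
Put $e=\langle C_\t f\rangle$. Then $e\cdot n=0$, $|\t||e|\le\|f\|$ and $\|C_\t f-e\|\lesssim\|f\|$. Choose $\eta\in e+\CC n$ so that $\zeta:=\kappa^h\eta$ is orthogonal to $n$, and put $M^2=\kappa^h\eta\cdot\overline\eta=e\cdot\overline\zeta$. The numbers $M$, $|\eta|$ and $|e|$ are comparable, so $|\t|M\lesssim\|f\|$.

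For $c\perp\t$ and $\tilde\zeta=\i\t\times c$ we have $(f,c)=e\cdot\overline{\tilde\zeta}=A^h\zeta\cdot\overline{\tilde\zeta}$. Since $\tilde\zeta$ runs over all vectors orthogonal to $n$, this gives $(R_\t f,f)^{1/2}=M$. For $w\in W_\t$ and $d=\curl_\t w$, Proposition \ref{p.coer} gives
\[
(f,w)=(C_\t f,d)=(e,d)+O\big(\|f\|a_\t[w]^{1/2}\big).
\]
It is therefore enough to prove that $\sup_w|(e,d)|/a_\t[w]^{1/2}=M+O(|\t|M)$.

\textbullet\ \textit{Upper bound.} Since $\dv_\t d=0$, and in particular $\langle d\rangle\cdot n=0$,
\[
(e,d)=(\eta+\nabla_\t\phi_\eta,d)=(e_\eta,d)+O(|\t|M\|d\|).
\]
As $e_\eta$ vanishes in $B$, we have $|(e_\eta,d)|\le Ma_\t[w]^{1/2}$. The remainder is handled by Proposition \ref{p.coer}.

\textbullet\ \textit{Lower bound.} Let $\Phi=\Pi_\t\Phi_\eta$. We have $(\t+q)\cdot(\Phi_\eta)_q=\t\cdot(\Phi_\eta)_q$, and this vanishes for $q=0$. Hence $\langle\Phi\rangle=\zeta$ and $\|\Phi-\Phi_\eta\|\lesssim|\t|M$. Write $C_\t\Phi=H_\t J+w$ with $w\in W_\t$. Then $\rho[J]\le b_\t[C_\t\Phi]\lesssim M^2$ and $d=\Phi-J_\t$. By Proposition \ref{p.G} and Lemma \ref{l.flux},
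\[
|(e,d)|\ge M^2(1-C|\t|),\qquad a_\t[w]^{1/2}\le M(1+C|\t|).
\]
So the supremum is at least $M(1-2C|\t|)$.
\end{proof}

\section{The limit form and the resolvent estimate}

A non-zero constant $c\perp\t$ has $\curl_\t c\ne0$ everywhere, so it does not belong to the $L^2$-closure of $V_\t$. Hence the form \eqref{limform} is well defined and closed. Its two parts do not interact, and therefore
\begin{equation}\label{liminv}
\cL_{\t,\xi}^{-1}\cP_\t=T_\t+R_\xi .
\end{equation}
We denote the eigenvalues of $\cL_{\t,\xi}$ by $\Lambda^{(k)}(\t,\xi)$.

\begin{theorem}\label{t.res}
There is a constant $C$ such that, for all $\t\in\Theta$ and $0<\ep<1$,
\[
\big\|(L_{\ep,\t}+I)^{-1}-(\cL_{\t,\t/\ep}+I)^{-1}\cP_\t\big\|_{\cH_\t\to\cH_\t}\le\frac{C\ep^2}{\ep+|\t|}\le C\ep .
\]
The same bound holds for $\big|(1+\lambda_\ep^{(k)}(\t))^{-1}-(1+\Lambda^{(k)}(\t,\t/\ep))^{-1}\big|$, for every $k\in\NN$.
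\end{theorem}
\begin{proof}
Write $R=R_{\t/\ep}$, $K=T_\t+S_{\ep,\t}$, $K^0=T_\t+R$ and $\delta=\ep^2/(\ep+|\t|)$. Note that $\ep^2\lesssim\delta$. By \eqref{Sbounds}, Proposition \ref{p.S} and \eqref{Rbounds},
\[
\big|\big((K-K^0)f,f\big)\big|\lesssim\ep^2(Rf,f)+\ep\|f\|(Rf,f)^{1/2}+\ep^2\|f\|^2\lesssim\delta\big(\|f\|^2+(Rf,f)\big).
\]
For the middle term we used Young's inequality if $|\t|\le\ep$, and $(Rf,f)^{1/2}\lesssim\ep|\t|^{-1}\|f\|$ otherwise. Thus
\[
(1-C\delta)(I+K^0)\le I+K\le(1+C\delta)(I+K^0).
\]
If $C\delta\le\frac12$, inverting these inequalities gives $\|(I+K)^{-1}-(I+K^0)^{-1}\|\le2C\delta$. If $C\delta>\frac12$, that bound is trivial. By \eqref{split} and \eqref{liminv}, the two operators in the statement are $I-(I+K)^{-1}$ and $I-(I+K^0)^{-1}$. Both are compact, non-negative and of infinite rank, so the eigenvalue bound follows from the min-max principle.
\end{proof}

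\section{Spectral analysis}
\subsection{The effective permeability}
For $\lambda\notin\{\alpha_k\}$ define the real symmetric matrix
\begin{equation}\label{mu}
\mu(\lambda)=I+\lambda\,m(I-\lambda G_0)^{-1}m^*=I+\lambda\sum_k\frac{m(J_k)\otimes\overline{m(J_k)}}{\alpha_k-\lambda},
\end{equation}
where the $J_k$ are eigenvectors of $G_0$, orthonormal with respect to $g_0$. We define $\Sh$ by \eqref{Shom}.

These are the objects of \cite[Section 3.1]{CC18}. There the resonances are defined on periodic solenoidal fields $z+\nabla\phi$, with $z\in H_0^1(B)^3$ and $\phi$ periodic. If $J=\curl z$, such a field has mean $\int z=m(J)$. It therefore equals $H'_0J+m(J)$, and its squared norm is $g_0[J]$. The matrix denoted there by $\Gamma(\omega)$ is $\omega^2\mu(\omega^2)$.

For a compact self-adjoint operator $G$ on $\cJ$ and $\lambda>0$, let $N(G,\lambda)$ be the number of eigenvalues of $G$ greater than $1/\lambda$. It equals $\ind(I-\lambda G)$, where $\ind$ is the largest dimension of a subspace on which a form is negative definite.

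\begin{lemma}\label{l.inertia}
Let $\lambda>0$ and $\lambda\notin\{\alpha_k\}$.
\begin{enumerate}[(a)]
\item $N(G_\infty,\lambda)-N(G_0,\lambda)+3$ is the number of positive eigenvalues of $\mu(\lambda)$. The operator $I-\lambda G_\infty$ is invertible if and only if $\mu(\lambda)$ is.
\item $N(G^n,\lambda)-N(G_0,\lambda)+1$ equals $1$ if $\mu(\lambda)n\cdot n>0$, and $0$ otherwise. The operator $I-\lambda G^n$ is invertible if and only if $\mu(\lambda)n\cdot n\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator
\[
\begin{pmatrix}I-\lambda G_0&\sqrt\lambda\,m^*\\ \sqrt\lambda\,m&-I\end{pmatrix}\quad\text{on }\cJ\oplus\CC^3
\]
is congruent both to $(I-\lambda G_\infty)\oplus(-I)$ and to $(I-\lambda G_0)\oplus(-\mu(\lambda))$. Comparing indices and kernels gives (a). For (b), replace $m$ by $n\cdot m$.
\end{proof}

\subsection{The limit spectrum}
With the convention $\beta_{-1}=\beta_0=0$, set
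\[
l_k=\min\Big(\beta_{k-2},\ \inf_\Theta\alpha_k(\t)\Big),\qquad u_k=\sup_\Theta\alpha_k(\t).
\]
The number $u_k$ is finite, because $G_\t\ge(H'_\t)^*H'_\t$ and $H'_\t$ is injective and continuous on the compact set $\square^*$.

\begin{theorem}\label{t.spec}
One has $\Sigma=\bigcup_k[l_k,u_k]$, and
\begin{equation}\label{edges}
\big|\inf_\Theta\lambda_\ep^{(k)}-l_k\big|+\big|\sup_\Theta\lambda_\ep^{(k)}-u_k\big|\le C_k\ep^{2/3}.
\end{equation}
In particular, for every $\lambda_*>0$, each point of $\Sp L_\ep\cap[0,\lambda_*]$ is within $C(\lambda_*)\ep^{2/3}$ of $\Sigma$, and each point of $\Sigma\cap[0,\lambda_*]$ is within $C(\lambda_*)\ep^{2/3}$ of $\Sp L_\ep$.
\end{theorem}
\begin{proof}
\textbullet\ \textit{Proof of \eqref{edges}.} We may assume that $\ep$ is small. By \eqref{split} and \eqref{liminv}, both $\lambda_\ep^{(k)}(\t)$ and $\Lambda(\t):=\Lambda^{(k)}(\t,\t/\ep)$ are at most $\alpha_k(\t)\le u_k$. So, by Theorem \ref{t.res}, it suffices to treat $\Lambda$. From \eqref{Rbounds},
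\begin{equation}\label{far}
1/\alpha_k(\t)\le1/\Lambda(\t)\le1/\alpha_k(\t)+C\ep^2|\t|^{-2}.
\end{equation}
If $|\t|<\ep^{2/3}$, Proposition \ref{p.G} gives $|1/\alpha_k(\t)-1/\alpha_k(\ep^{2/3}n)|\lesssim\ep^{2/3}$. Together with \eqref{far} for $|\t|\ge\ep^{2/3}$, this proves the estimate for the supremum.

If $k\le2$, then $\inf\Lambda=0$ by \eqref{Rbounds}. Let $k\ge3$. The subspace $\ker P$ has codimension two in $\cH_\t$, and the compression of $T_\t+R_{\t/\ep}$ to it is $H'_\t(H'_\t)^*$. Interlacing and Proposition \ref{p.G} give
\[
1/\Lambda(\t)\le1/\beta_{k-2}+C|\t| .
\]
Using this for $|\t|<\ep^{2/3}$, and \eqref{far} otherwise, we obtain $\inf\Lambda\ge l_k-C_k\ep^{2/3}$. Conversely, let $c\perp\t$ be a constant and let $w$ lie in the span of the first $k-2$ eigenvectors of $H'_\t(H'_\t)^*$. Since $\|T_\t\|\lesssim1$,
\[
\big((T_\t+R_{\t/\ep})(c+w),c+w\big)\ge(1/\beta_{k-2}-C|\t|)\|w\|^2+\big(C^{-1}\ep^2|\t|^{-2}-C|\t|^{-1}\big)|c|^2 .
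\]
Letting $\t\to0$ gives $\inf\Lambda\le\beta_{k-2}$, and hence $\inf\Lambda\le l_k$.

\textbullet\ \textit{The inclusion $\bigcup[l_k,u_k]\subset\Sigma$.} Let $0<\lambda\notin\Sigma$. By continuity, $N=N(G_\t,\lambda)$ does not depend on $\t\in\Theta$. Since $\mu(\lambda)<0$, Lemma \ref{l.inertia} and Proposition \ref{p.G} give $N(G_0,\lambda)=N+1$ and $N(G_\infty,\lambda)=N-2$, with $\lambda\notin\{\beta_k\}$. So $N\ge2$ and $\lambda<\beta_{N-1}$. As $\Sb$ is closed, we also have $u_N<\lambda<\inf_\Theta\alpha_{N+1}(\t)$. Thus $u_N<\lambda<l_{N+1}$.

\textbullet\ \textit{The opposite inclusion.} A positive number outside $\bigcup[l_k,u_k]$ lies in an interval $(u_N,l_{N+1})$ with $N\ge2$. This interval does not meet $\Sb$. For every $\lambda$ in it, $I-\lambda G^n$ is invertible, $N(G^n,\lambda)=N$ for all $n$, and $N(G_\infty,\lambda)\le N-2$. If $\lambda\notin\{\alpha_k\}$, Lemma \ref{l.inertia}(b) shows that $\mu(\lambda)$ is definite. Were it positive, the lemma would give $N(G_\infty,\lambda)=N$. So $\mu(\lambda)<0$ and $N(G_0,\lambda)=N+1$. Since this count is the same for all such $\lambda$, the interval contains no $\alpha_k$. Hence it does not meet $\Sh$.

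The last assertion of the theorem follows from \eqref{bands}.
\end{proof}

\section{A topological obstruction to gaps}\label{s.top}

In this section the medium is centrally symmetric: $B=-B$ and $\kappa(-y)=\kappa(y)$. Consider the anti-unitary involutions
\[
(\cC J)(y)=-\overline{J(-y)}\ \text{ on }\cJ,\qquad(\cC'u)(y)=\overline{u(-y)}\ \text{ on }L^2(\square)^3 .
\]
The map $\cC'$ conjugates the Fourier coefficients and anticommutes with $\curl_\t$. It follows that $\cC'$ commutes with $L_{\ep,\t}$, that $H_\t\cC=\cC'H_\t$, and that $m(\cC J)=\overline{m(J)}$. We call vectors fixed by $\cC$, and operators commuting with $\cC$, \emph{real}. The operators $G_\t$ and those in \eqref{G0} are real.

A \emph{bracket} is a pair $G^\pm$ of real compact self-adjoint operators on $\cJ$ such that
\[
G^-\le G_\t\le G^+\quad\forall\t\in\Theta,\qquad G^-\le G_\infty\le G_0\le G^+ .
\]
Given a bracket, the number of resonances available at $\lambda>0$ is
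\[
p(\lambda)=\#\{\text{eigenvalues of }G^+\text{ in }[1/\lambda,\infty)\}-N(G^-,\lambda).
\]

\begin{theorem}\label{t.top}
Suppose that $p(\lambda_0)\le3$ for some bracket. Then $\lambda_0\in\Sigma$. If, moreover, $\lambda_0\notin\Sh$, then a fixed neighbourhood of $\lambda_0$ is contained in $\Sp L_\ep$ for all sufficiently small $\ep$.
\end{theorem}

The proof rests on the following elementary fact, a real counterpart of the doubling theorem of Nielsen and Ninomiya \cite{NN}. We prove it at the end of the section. Let $2q_0$ be the length of a shortest non-zero vector of $\Gamma^*$. For $0<\delta<q_0$, let $\TT_\delta$ be the torus $\TT=\RR^3/\Gamma^*$ with the ball $|\t|<\delta$ removed.

\begin{lemma}\label{l.top}
There is no continuous map $\TT_\delta\to\RR P^2$ whose restriction to the sphere $|\t|=\delta$ lifts to a map $S^2\to S^2$ of odd degree.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t.top}]
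By Theorem \ref{t.spec}, it is enough to prove the second assertion. Put $Q_0=I-\lambda_0G_0$, $Q^n=I-\lambda_0G^n$ and $N=\ind Q_0$. Since $\mu(\lambda_0)<0$, Lemma \ref{l.inertia} shows that $Q^n$ is invertible with index $N-1$, and that $N(G_\infty,\lambda_0)=N-3$. The assumption on $p$ then forces
\[
p(\lambda_0)=3,\qquad N(G^-,\lambda_0)=N-3 .
\]

\textbullet\ \textit{Exact reduction to three dimensions.} Let $Z^-$ be the spectral subspace of $G^-$ for $(1/\lambda_0,\infty)$, and $Z^+$ that of $G^+$ for $(-\infty,1/\lambda_0)$. There is $c>0$ such that the form of $\pm(I-\lambda_0G)$ is at least $2c\rho$ on $Z^\pm$ whenever $G^-\le G\le G^+$. In particular, the sum $Z=Z^-\dot+Z^+$ is direct. It is closed, $\cC$-invariant and of codimension three. We identify the real vectors in $Z^\perp$ with $\RR^3$.

Let $\mathcal O$ be the set of real bounded self-adjoint $Q$ for which the form of $\pm Q$ is at least $c\rho$ on $Z^\pm$. For $Q\in\mathcal O$ and $z^\pm\in Z^\pm$,
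\[
\operatorname{Re}\rho\big(Q(z^++z^-),z^+-z^-\big)\ge c\big(\rho[z^+]+\rho[z^-]\big).
\]
So the compression of $Q$ to $Z$ is invertible, and its index is $\dim Z^-=N-3$. We eliminate $Z$ by an exact corrector (cf.\ \cite[Section 3]{CK}). Define $\cN_Q:Z^\perp\to Z$ and the real symmetric $3\times3$ matrix $F(Q)$ by
\[
\rho\big(Q(I+\cN_Q)x,z\big)=0\quad\forall z\in Z,\qquad F(Q)x\cdot\overline x=\rho\big(Q(I+\cN_Q)x,(I+\cN_Q)x\big).
\]
Both depend continuously on $Q$, and $\cN_Q$ is real. The form of $Q$ is diagonal in the decomposition $\cJ=(I+\cN_Q)Z^\perp\dot+Z$. Hence $F(Q)$ is invertible if and only if $Q$ is injective, and
\[
\ind F(Q)=\ind Q-(N-3).
\]
Thus $F(Q_0)$ is negative definite, whereas $F(Q^n)$ has two negative eigenvalues and one positive eigenvalue.

\textbullet\ \textit{The positive direction at $\t=0$.} Let $x\in S^2$ be an eigenvector of $F(Q^n)$ for the positive eigenvalue, and let $J=(I+\cN_{Q^n})x$. The number $n\cdot m(J)$ is real. If it were zero, \eqref{G0} would give $Q^nJ=Q_0J$. Then $J=(I+\cN_{Q_0})x$ and $F(Q_0)x\cdot x=F(Q^n)x\cdot x>0$, which is impossible. We may therefore fix the sign of $x=x(n)$ by requiring $n\cdot m(J)>0$. The map $x:S^2\to S^2$ is continuous. Since $Q^{-n}=Q^n$, it satisfies $x(-n)=-x(n)$. By Borsuk's theorem \cite[Proposition 2B.6]{Ha}, a map with this property has odd degree.

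\textbullet\ \textit{Continuation to the torus.} For $\t\in\TT_\delta$, $\lambda$ near $\lambda_0$ and $\ep/\delta$ small, put
\[
Q(\t)=I-\lambda H_\t^*(I-\lambda S_{\ep,\t})^{-1}H_\t .
\]
By \eqref{split} and the remarks opening Section 2, this is a real self-adjoint operator, continuous and $\Gamma^*$-periodic in $\t$. By \eqref{Sbounds},
\[
Q(\t)=I-\lambda_0G_\t+O\big(|\lambda-\lambda_0|+\ep^2\delta^{-2}\big).
\]
Choose first $\delta$ small, using Proposition \ref{p.G}, and then $|\lambda-\lambda_0|$ and $\ep$ small. Then $Q(\t)\in\mathcal O$ on $\TT_\delta$. Moreover, for every $n$, the matrix $F(Q(\delta n))$ has exactly one positive eigenvalue, with a unit eigenvector at distance less than $1$ from $x(n)$. This eigenvector is a continuous function of $n$, homotopic to $x$.

Suppose that $Q(\t)$ is injective for all $\t\in\TT_\delta$. Since $\TT_\delta$ is connected, $F(Q(\t))$ then has exactly one positive eigenvalue everywhere. Its eigenline is a map $\TT_\delta\to\RR P^2$ of the kind excluded by Lemma \ref{l.top}. Hence $Q(\t)J=0$ for some $\t$ and some $J\ne0$. The field $u=(I-\lambda S_{\ep,\t})^{-1}H_\t J\ne0$ satisfies $J=\lambda H_\t^*u$, and so $u=\lambda(T_\t+S_{\ep,\t})u$. By \eqref{split} and \eqref{bands}, $\lambda\in\Sp L_\ep$.
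\end{proof}

\begin{proof}[Proof of Lemma \ref{l.top}]
Suppose that such a map exists, with lift $x$ on the sphere. Extend it to $f:\TT\to\RR P^3$ by
\[
f(t\delta n)=\big[t\,x(n):\sqrt{1-t^2}\,\big],\qquad0\le t\le1 .
\]
The induced map of the $3$-spheres $\TT/\TT_\delta\to\RR P^3/\RR P^2$ is the suspension of $x$, and so has odd degree. Hence $f^*$ is non-zero on $H^3(\RR P^3;\ZZ_2)$. This group is generated by $w^3$, where $w$ generates $H^1(\RR P^3;\ZZ_2)$. Thus $(f^*w)^3\ne0$. But $H^*(\TT;\ZZ_2)$ is an exterior algebra on three generators of degree one, so $(f^*w)^2=0$. (For both cohomology rings, see \cite[Section 3.2]{Ha}.)
\end{proof}

\section{Comparison to the two-scale spectrum for lattices of balls}

Let $2r_0$ be the length of a shortest non-zero vector of $\Gamma$. In this section $\kappa=I$ and $B=\{|y|<r\}$, where $\tau:=r/r_0<1$. We call $\Gamma$ \emph{cubic} if it is simple, body-centred or face-centred cubic.

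\begin{theorem}\label{t.balls}
\begin{enumerate}[(i)]
\item For every $\Gamma$ and $r<r_0$, one has $[0,12/r^2]\subset\Sigma$. Every compact subset of $(\alpha_3,\alpha_4)\setminus\Sh$ is contained in $\Sp L_\ep$ for all sufficiently small $\ep$.
\item If $\Gamma$ is cubic, then for every $r<r_0$ one has $\alpha_1=\alpha_2=\alpha_3<\pi^2/r^2\le\alpha_4$, and the first gap of $\Sh$ is a non-empty interval $(\alpha_3,\lambda')$ with $\lambda'\le\alpha_4$. Consequently the whole of this gap lies in $\Sigma$, and $\Sigma\ne\Sh$.
\item If $\Gamma$ is cubic, there are $r_1,C>0$ such that, for all $r<r_1$ and $\lambda_*\ge16/r^2$,
\[
\big|[0,\lambda_*]\setminus\Sh\big|\ge C^{-1}r^2\sqrt{\lambda_*},\qquad\big|[0,\lambda_*]\setminus\Sigma\big|\le Cr^4\sqrt{\lambda_*}.
\]
In particular, $\Sigma\setminus\Sh$ has infinite measure when $r$ is small.
\end{enumerate}
\end{theorem}

We first construct a bracket whose spectrum can be computed.

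\subsection{An explicit bracket}
Each $J\in\cJ$ equals $\curl z$ for a unique $z\in H^1(B)^3$ with $\dv z=0$ in $B$ and vanishing tangential trace \cite{ABDG}. We extend $z$ by zero. Its outward normal trace $\sigma$ has zero mean, and we expand it in spherical harmonics as $\sigma=\sum_{\ell\ge1}\sigma_\ell$. Set
\[
|\sigma_\ell|_*^2=\frac r{2\ell+1}\|\sigma_\ell\|^2_{L^2(\partial B)}.
\]
From $m(J)=\int_Bz=\int_{\partial B}y\sigma$ we find
\begin{equation}\label{dipole}
\sigma_1=|B|^{-1}m(J)\cdot y/r,\qquad|m(J)|^2=3|B|\,|\sigma_1|_*^2 .
\end{equation}
For a bounded real sequence $t=(t_\ell)_{\ell\ge1}$, let $\cG_t$ be the real compact operator on $\cJ$ with form
\[
\gamma_t[J]=\|z\|^2_{L^2(B)}-\sum_{\ell\ge1}(1-t_\ell)|\sigma_\ell|_*^2 .
\]

\begin{proposition}\label{p.bracket}
The sequences $t^-_\ell=-2\tau^{2\ell+1}$ and $t^+_\ell=\tau^{2\ell+1}$ define a bracket $\cG_{t^\pm}$. For $\t\in\square^*$, the difference $g_\t[J]-\gamma_0[J]$ depends on $J$ only through $\sigma$. If $\sigma=\sigma_1$, then
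\begin{equation}\label{D}
g_\t[J]=\gamma_0[J]+(3|B|)^{-1}D_\t m(J)\cdot\overline{m(J)},
\end{equation}
where $D_\t\le I$ is a real symmetric matrix, $\tr D_\t=0$ for $\t\ne0$, and $\tr D_0=3|B|$.
\end{proposition}
\begin{proof}
For every $\t\in\square^*$, including $\t=0$, the number $g_\t[J]$ is the squared norm of the projection of $e^{-\i\t\cdot y}z$ onto $\cH_\t$. It is therefore the minimum, over $\t$-quasi-periodic $\phi$, of
\[
\int_\square|z+\nabla\phi|^2=\|z\|^2_{L^2(B)}+2\operatorname{Re}\int_{\partial B}\sigma\overline\phi+\int_\square|\nabla\phi|^2 .
\]
This proves the assertion about $\sigma$.

Let $U=\{|y|<r_0\}$. Minimising $\int_U|z+\nabla\phi|^2$ over $H^1_0(U)$ gives an upper bound for $g_\t[J]$. Minimising it over $H^1(U)$ gives a lower bound for $g_\t[J]$, and also for $g_\infty[J]$, because $H_0'J-z$ is a gradient in $U$. For a trace $\phi_\ell$ of degree $\ell$ on $\partial B$, the least Dirichlet integral over $U$ is attained by combinations of $|y|^\ell$ and $|y|^{-\ell-1}$. It equals
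\[
\frac{2\ell+1}{r(1-t_\ell)}\|\phi_\ell\|^2_{L^2(\partial B)},
\]
with $t_\ell=\tau^{2\ell+1}$ for $H^1_0(U)$ and $t_\ell=-(1+1/\ell)\tau^{2\ell+1}$ for $H^1(U)$. Minimising over the $\phi_\ell$ gives $\gamma_t[J]$ in each case. So $\cG_{t^\pm}$ is a bracket.

If $\sigma=\sigma_1$, then $z$ has the same divergence in $\RR^3$ as $\chi\,m(J)/|B|$, where $\chi$ is the characteristic function of $B$. The two fields therefore have the same gradient part, whose squared norm is $\|z\|^2_{L^2(B)}-g_\t[J]$. Computing it by Fourier series and using \eqref{dipole}, we obtain \eqref{D} with
\[
D_\t=I-\frac3{|B|}\sum_{q\in\Gamma^*,\ \t+q\ne0}\Big|\int_Be^{-\i(\t+q)\cdot y}\Big|^2\,\frac{(\t+q)\otimes(\t+q)}{|\t+q|^2}.
\]
By Parseval's identity, the trace of the sum is $|B|$ for $\t\ne0$, and $|B|-|B|^2$ for $\t=0$.
\end{proof}

The spectrum of $\cG_t$ is found by the classical separation of variables of Mie and Debye. Let $j_\ell$ be the spherical Bessel functions, and put
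\[
s=r\sqrt\lambda,\qquad h_\ell(s)=\frac{(\ell+1)\,j_{\ell-1}(s)}{\ell\,j_{\ell+1}(s)}\in\RR\cup\{\infty\}.
\]
We call $s>0$ \emph{regular} if $j_\ell(s)\ne0$ for all $\ell\ge1$. This excludes a countable set.

Decompose $z$ into its toroidal part and its poloidal parts, one for each member $Y$ of an orthonormal basis of spherical harmonics of degrees $\ell\ge1$. This splits $\cJ$ into orthogonal \emph{sectors} which reduce every $\cG_t$. There are $2\ell+1$ poloidal sectors of degree $\ell$.

\begin{proposition}\label{p.mie}
Let $s$ be regular. In the toroidal sector, $\cG_t$ does not depend on $t$, and $1/\lambda$ is not an eigenvalue. In a poloidal sector of degree $\ell$, the number $1/\lambda$ is an eigenvalue if and only if $t_\ell=h_\ell(s)$. It is then simple, with $\sigma\ne0$. The number of eigenvalues above $1/\lambda$ in that sector is constant for $t_\ell\le h_\ell(s)$, and is larger by one for $t_\ell>h_\ell(s)$.
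\end{proposition}
\begin{proof}
We have $\gamma_t(J,\tilde J)=\int_B(z+\nabla\phi)\cdot\overline{\tilde z}$, where $\phi$ is harmonic in $B$ and
\begin{equation}\label{trace}
\phi=-r\sum_\ell\frac{1-t_\ell}{2\ell+1}\sigma_\ell\quad\text{on }\partial B .
\end{equation}
So the eigenvalue equation says that the solenoidal field $u=z+\nabla\phi$ satisfies $\curl\curl u=\lambda u$ in $B$. In the toroidal sector $\sigma=0$, and $u$ is a combination of the fields $j_\ell(\sqrt\lambda|y|)\,y\times\nabla Y$ that vanishes on $\partial B$. For regular $s$ this forces $u=0$.

In a poloidal sector, $u$ is a multiple of $\curl\curl\big(y\,j_\ell(\sqrt\lambda|y|)Y\big)$. On $\partial B$ this field has normal component $\ell(\ell+1)j_\ell(s)Y/r$, and its tangential component is the surface gradient of $(sj_\ell)'(s)Y$. Since $z$ has no tangential trace, the Bessel recurrences give, on $\partial B$,
\[
\phi=(sj_\ell)'Y=\frac{s\big((\ell+1)j_{\ell-1}-\ell j_{\ell+1}\big)}{2\ell+1}Y,\qquad
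\sigma=\frac\ell r\big((\ell+1)j_\ell-(sj_\ell)'\big)Y=\frac\ell r\,s\,j_{\ell+1}Y .
\]
Thus \eqref{trace} is equivalent to $(\ell+1)j_{\ell-1}(s)=t_\ell\,\ell j_{\ell+1}(s)$. The two Bessel functions in this equation have no common positive zero, so $\sigma\ne0$. Finally, the positive eigenvalues in the sector are continuous and non-decreasing in $t_\ell$, and they take the value $1/\lambda$ only at $t_\ell=h_\ell(s)$. This gives the count.
\end{proof}

For the bracket $\cG_{t^\pm}$ and regular $s$, it follows that
\begin{equation}\label{pcount}
p(\lambda)=\sum_{\ell:\ t^-_\ell\le h_\ell(s)\le t^+_\ell}(2\ell+1).
\end{equation}
Hence Theorem \ref{t.top} applies unless some degree $\ell\ge2$ contributes to the sum.

\begin{lemma}\label{l.bessel}
\begin{enumerate}[(a)]
\item If $0<s\le\sqrt{12}$, then $s$ is regular and $h_\ell(s)>1$ for all $\ell\ge2$. The function $h_1$ is continuous on this interval and positive on $(0,\pi)$, with $h_1(0+)=\infty$, $h_1(\pi)=0$ and $h_1(\sqrt{12})<-\frac12$.
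\item Let $s_*\ge4$ and $0<\eta\le(2\ell+1)^{-2}$. The set $\{s^2:\ 3\le s\le s_*,\ |h_\ell(s)|\le\eta\}$ has measure at most $C\ell\eta s_*$. If $\ell=1$ and $\eta\le C^{-1}$, its measure is at least $C^{-1}\eta s_*$. Here $C$ is an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ratios $w_\ell=sj_{\ell-1}/j_\ell$ satisfy $w_\ell=2\ell+1-s^2/w_{\ell+1}$. For large $\ell$ one has $j_\ell(s)>0$ and $w_\ell>\ell+1$. Since $s^2\le12$, downward induction gives $w_\ell>\ell+1$ for all $\ell\ge3$, and then $w_2>5-12/4=2$. Hence $j_\ell(s)>0$ for all $\ell\ge1$, and
\[
h_\ell=\frac{(\ell+1)w_\ell}{\ell(2\ell+1-w_\ell)}>1,\qquad\ell\ge2 .
\]
As $h_1=2j_0/j_2$ and $j_0=s^{-1}\sin s$, only the last inequality of (a) needs proof. One has
\[
4j_0+j_2=3s^{-3}\cos s\,\big((1+s^2)\tan s-s\big).
\]
At $s=\sqrt{12}$ this is negative, because $\cos s<0$ and $\tan s>s-\pi>0.3>s/13$.

(b) By the recurrences, the function $v=j_{\ell-1}/j_{\ell+1}=\ell h_\ell/(\ell+1)$ satisfies
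\[
-v'=\frac s{2\ell+1}\Big((1+v)^2-\frac{(2\ell+1)^2v}{s^2}\Big).
\]
On the set $\{s\ge3:|v|\le\eta\}$ the factor in brackets lies between $\frac12$ and $2$. So on each component of this set $v$ is decreasing, and
\[
2\ell+1\le|\mathrm d(s^2)/\mathrm dv|\le4(2\ell+1).
\]
Each component, except possibly one that contains $3$, contains a zero of $j_{\ell-1}$. These zeros are at least $\pi$ apart, by Sturm comparison. Hence $O(s_*)$ components meet $[3,s_*]$, and the upper bound follows. For $\ell=1$ and small $\eta$, the component of $\{|v|\le\eta/2\}$ around $k\pi$ lies within $0.1$ of $k\pi$ and contributes at least $3\eta$. This gives the lower bound.
\end{proof}

\subsection{Filling of the gaps}
\begin{proof}[Proof of Theorem \ref{t.balls}]
By Lemma \ref{l.bessel}(a), for each $a\ge-\frac12$ there is $s_a\in(0,\sqrt{12})$ with $h_1(s_a)=a$, and we may take $s_a<\pi$ if $a>0$. Proposition \ref{p.mie}, with $t_1=a$, provides a three-dimensional eigenspace $E_a$ in the poloidal sectors of degree one. By \eqref{dipole}, the map $m:E_a\to\CC^3$ is bijective. By \eqref{D},
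\begin{equation}\label{trial}
g_\t[J]=r^2s_a^{-2}\rho[J]+(3|B|)^{-1}(D_\t-aI)m(J)\cdot\overline{m(J)},\qquad J\in E_a,\ \t\in\square^* .
\end{equation}

\textbullet\ \textit{Proof of (i).} By \eqref{pcount} and Lemma \ref{l.bessel}(a), $p(\lambda)\le3$ for $0<\lambda\le12/r^2$. Theorem \ref{t.top} gives $[0,12/r^2]\subset\Sigma$.

For $\t\ne0$ we have $D_\t\le I$ and $\tr D_\t=0$, so the middle eigenvalue of $D_\t$ is at least $-\frac12$. By \eqref{trial} with $a=-\frac12$ and the min-max principle, $u_2\le s_{-1/2}^2/r^2<12/r^2$. Since $\Sigma$ has no gap below $12/r^2$, Theorem \ref{t.spec} implies $l_3\le u_2$.

Now let $\lambda\in(\alpha_3,\alpha_4)\setminus\Sh$. It suffices to show that a fixed neighbourhood of $\lambda$ lies in $\Sp L_\ep$ for small $\ep$. If $\lambda\le12/r^2$, this is Theorem \ref{t.top}. Otherwise $\lambda>l_3$. By Lemma \ref{l.inertia}(b), the third eigenvalue of $G^n$ is less than $1/\lambda$, so $\lambda<u_3$ by Proposition \ref{p.G}. The claim then follows from \eqref{edges} and \eqref{bands}.

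\textbullet\ \textit{Proof of (ii).} By cubic symmetry $D_0$ is a multiple of the identity, and so $D_0=|B|I$. Taking $a=|B|$ in \eqref{trial} gives $\alpha_3<\pi^2/r^2$. Let $E$ be the span of the eigenvectors of $G_0$ with $\alpha_k<\pi^2/r^2$. Then $\dim E\ge3$.

Suppose that $J\in E$ and $m(J)=0$. Then $\sigma_1=0$, and Proposition \ref{p.bracket} gives $g_0[J]\le\gamma_t[J]$ for $t=(0,1,1,\dots)$. By Proposition \ref{p.mie} and Lemma \ref{l.bessel}(a), this $\cG_t$ has no eigenvalue above $r^2/\pi^2$. Hence $g_0[J]\le r^2\pi^{-2}\rho[J]$, which forces $J=0$.

So $m:E\to\CC^3$ is bijective. It intertwines the actions of the rotation group of the cube, which is irreducible on $\CC^3$. By Schur's lemma, $G_0$ is scalar on $E$. This proves the assertion about $\alpha_1,\dots,\alpha_4$. Formula \eqref{mu} now shows that $\mu(\lambda)$ is positive definite for $0\le\lambda<\alpha_3$, and negative definite immediately to the right of $\alpha_3$. As $\alpha_4\in\Sh$, the first gap has the stated form. By (i) and Theorem \ref{t.spec}, it lies in $\Sigma$.

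\textbullet\ \textit{Proof of (iii).} In this step all constants are independent of $r$. Put $s_*=r\sqrt{\lambda_*}$ and $K=2+8\tau^3/|B|$, and note that $K$ does not depend on $r$. Let
\[
\Omega=\{s\in[3,s_*]:\ |h_\ell(s)|\le K\tau^{2\ell+1}\text{ for some }\ell\ge2\}.
\]
For small $\tau$, Lemma \ref{l.bessel}(b) applies to every $\ell\ge2$. Summing over $\ell$ gives
\begin{equation}\label{Omega}
|\{s^2:s\in\Omega\}|\lesssim\tau^5s_* .
\end{equation}
If $\lambda\in[0,\lambda_*]\setminus\Sigma$ and $s$ is regular, then $s\in\Omega$ by (i), \eqref{pcount} and Theorem \ref{t.top}. Dividing \eqref{Omega} by $r^2$ gives the second inequality of (iii).

For the first inequality, consider the Hermitian form $d[\sigma]=g_0[J]-\gamma_0[J]$. By Proposition \ref{p.bracket} and \eqref{dipole},
\[
|d[\sigma]|\le2\sum_\ell\tau^{2\ell+1}|\sigma_\ell|_*^2,\qquad d[\sigma_1]=|B||\sigma_1|_*^2 .
\]
Applying Young's inequality to $d(\sigma_1,\sigma-\sigma_1)$, we find
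\[
\big|d[\sigma]-|B||\sigma_1|_*^2\big|\le\tfrac12|B||\sigma_1|_*^2+K\sum_{\ell\ge2}\tau^{2\ell+1}|\sigma_\ell|_*^2 .
\]
Since $g_\infty[J]=g_0[J]-3|B||\sigma_1|_*^2$, this gives $G_0\ge\cG_{t'}$ and $G_\infty\le\cG_{t''}$, where
\[
t'=\big(\tfrac12|B|,-K\tau^5,-K\tau^7,\dots\big),\qquad t''=\big(-\tfrac32|B|,K\tau^5,K\tau^7,\dots\big).
\]
Let $s\in[3,s_*]\setminus\Omega$ be regular, with $|h_1(s)|\le|B|/4$. Proposition \ref{p.mie} gives $N(\cG_{t'},\lambda)-N(\cG_{t''},\lambda)=3$, and so $N(G_0,\lambda)-N(G_\infty,\lambda)\ge3$. By Lemma \ref{l.inertia}(a), $\mu(\lambda)$ is negative definite unless $\lambda\in\{\alpha_k\}\cup\{\beta_k\}$. By Lemma \ref{l.bessel}(b) and \eqref{Omega}, the corresponding values of $s^2$ have measure at least $(C^{-1}|B|-C\tau^5)s_*$. For small $r$ this is at least a constant multiple of $r^3s_*$. Dividing by $r^2$ completes the proof.
\end{proof}

\begin{remark}
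Completeness also fails on the macroscopic torus of \cite{CC18}. There $\Gamma=\ZZ^3$, $1/\ep\in\NN$, and only the quasi-momenta in $2\pi\ep\ZZ^3$ occur. These approach every $\t\in\Theta$, so by \eqref{split} and \eqref{Sbounds} each point of $\Sb$ is a limit of eigenvalues.
\end{remark}

\begin{remark}
In the setting of Theorem \ref{t.balls}(ii), the resolvent $(L_\ep+I)^{-1}$ stays at a positive distance from every self-adjoint operator with spectrum in $\{0\}\cup\{(1+\lambda)^{-1}:\lambda\in\Sh\}$. So the approximations by the two-scale operator proved in \cite{CKS,CK} have no analogue for \eqref{p.max}.
\end{remark}

\begin{remark}
We do not know whether $\Sigma=[0,\infty)$ for a lattice of balls, nor whether the exponent in \eqref{edges} is sharp. Theorem \ref{t.top} gives no information where $p(\lambda)\ge4$, as happens at the dipole resonance of a cell containing two equal balls.
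\end{remark}

\section{Lattices of point dipoles}

We finish by applying Lemma \ref{l.top} to the model of \cite{AC}, in which one point dipole sits at each point of $\Gamma$. The speed of light is set to one.

Every frequency $\omega\ge q_0$ is in the spectrum of this model, for a known reason (cf.\ \cite[Section III]{AC}). Take $q\in\Gamma^*$ with $|q|=2q_0$, a vector $k$ with $|k|=|k+q|=\omega$, and $e\ne0$ orthogonal to both. The free field $e\,(e^{\i k\cdot y}-e^{\i(k+q)\cdot y})$ vanishes on $\Gamma$, and so is not scattered.

For $0<\omega<q_0$, the dispersion relation is $\det M(\t)=0$, where \cite[(11), (14), (18)]{AC}
\[
M(\t)=\lim_{b\to0}\big(c_bI+\Xi_b(\t)\big),\qquad
\Xi_b(\t)=\sum_{q\in\Gamma^*}\frac{\Upsilon(\t+q)}{\omega^2-|\t+q|^2}\,e^{-b^2|\t+q|^2},\qquad\Upsilon(k)=|k|^2I-k\otimes k .
\]
The real number $c_b$ does not depend on $\t$. It contains the response of the dipole and the term that makes the limit finite.

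The derivative of $e^{b^2\omega^2}\Xi_b$ with respect to $b^2$ is $e^{b^2\omega^2}\sum_q\Upsilon(\t+q)e^{-b^2|\t+q|^2}$. By Poisson summation, this is a $\t$-independent multiple of $I$ plus a term that is exponentially small as $b\to0$, uniformly in $\t$. Integrating in $b^2$, we see that $M$ is real symmetric and $\Gamma^*$-periodic, and that
\[
M(\t)=M_0(\t)+\frac{\Upsilon(\t)}{\omega^2-|\t|^2}
\]
with $M_0$ continuous on $\square^*$. The equation $M(\t)d=0$ for the dipole amplitude $d$ results from eliminating the amplitude $e$ of the transverse harmonic $q=0$ from
\begin{equation}\label{dipsys}
M_0(\t)d+e=0,\qquad(\omega^2-|\t|^2)e=\Upsilon(\t)d,\qquad e\cdot\t=0 .
\end{equation}
This system describes the Bloch waves on the sphere $|\t|=\omega$ as well.

\begin{theorem}\label{t.dip}
For every lattice $\Gamma$ and every $0<\omega<q_0$, the system \eqref{dipsys} has a non-zero solution for some $\t\in\square^*$. Thus no Bravais lattice of point dipoles has a complete band gap.
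\end{theorem}
\begin{proof}
Suppose not. Then $\det M\ne0$ off the sphere $|\t|=\omega$. On the sphere $M_0n\cdot n\ne0$, since otherwise $d=n$, $e=-M_0n$ would solve \eqref{dipsys}. So $M_0n\cdot n$ has a constant sign there.

As $\t$ approaches the sphere, two eigenvalues of $M(\t)$ tend to $-\infty$ from outside and to $+\infty$ from inside. The third tends to $M_0n\cdot n$, and its eigenline tends to $\RR n$, uniformly in $n$.

If the sign is positive, then $M$ has exactly one positive eigenvalue throughout $\TT_\delta$, for $\delta$ slightly larger than $\omega$. Its eigenline contradicts Lemma \ref{l.top}. If the sign is negative, then $M$ has exactly one negative eigenvalue throughout the ball $|\t|\le\delta$, for $\delta$ slightly smaller than $\omega$. Its eigenline lifts to a map from the ball to $S^2$ of degree $\pm1$ on the boundary, which is impossible.
\end{proof}

\end{document}
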